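\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[margin=0.95in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\O{\mathcal O}
\newcommand{\KP}{\mathcal{KP}}
\newcommand{\cC}{\mathscr C}
\newcommand{\tC}{\widetilde{\mathscr C}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sE}{\mathsf E}
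\newcommand{\sS}{\mathsf S}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\dt}{\mathrm{det}}

\title[Koszul-perverse sheaves and quiver Hecke algebras]
{Koszul-Perverse Sheaves of ADE Quivers\\
as Localized Modules over\\ Affine Quiver Hecke Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Koszul-perverse heart of the gauge theory of an ADE quiver
with an arbitrary dimension vector. Cautis and Williams conjectured that it
receives a monoidal functor, injective on simple objects, from the quiver
Hecke category $\cC_{w,v}$ of an affine open Richardson variety.
We prove the stronger statement that the heart is monoidally equivalent to
the localization of $\cC_{w,v}$ at its frozen modules, once the grading of the
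product is twisted by a bilinear form. This extends the recent comparison of
simple objects by Cautis and Vasserot to all objects and morphisms.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be an orientation of an ADE Dynkin diagram with vertex set $I$.
For a nonzero $\alpha=\sum_in_i\alpha_i$ with $n_i\geq0$, put
\[
 G=\prod_{i\in I}GL_{n_i},\qquad
 N=\bigoplus_{i\to j}\Hom(\C^{n_i},\C^{n_j}).
\]
Cautis and Williams \cite{CW26} attach to this pair a rigid monoidal abelian
category $\KP^\eta_{G,N}$ of Koszul-perverse sheaves on the space of triples
of \cite{BFN18}. We denote it by $\KP_\alpha$. Its Grothendieck ring is the
quantized $K$-theoretic Coulomb branch.

Let $R$ be the symmetric quiver Hecke algebra over $\C$ of the corresponding
untwisted affine type, with vertex set $\hat I=I\sqcup\{0\}$ and root lattice
$\hat{\mathsf Q}$. Elements $v\leq w$ of the affine Weyl group determine a monoidal
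category $\cC_{w,v}$ of finite-dimensional graded $R$-modules \cite{KKOP18}.
Inverting its frozen modules gives a category $\tC_{w,v}$, which categorifies
an open Richardson variety \cite{KKOP24a}.

Write $\Inv(w)$ for the set of positive affine roots made negative by
$w^{-1}$, and $t_\lambda$ for the translation that acts on level-zero weights
by $\xi\mapsto\xi+(\xi,\lambda)\delta$. Call $(w,v)$
\emph{$\alpha$-admissible} if
\[
 w=t_\alpha v,\qquad
 \Inv(w),\ \Inv(v)\subset\Phi^>:=
 \{\beta+k\delta:\beta\text{ a positive finite root},\ k\geq0\}.
\]
For dominant $\lambda,\mu$ in the root lattice with $\lambda-\mu=\alpha$,
the pair $(t_\lambda w_0,t_\mu w_0)$ is admissible. Up to the diagram
involution $-w_0$, these are the pairs whose Richardson varieties are
identified with the Coulomb branch in \cite{FKRD18}. If $\alpha$ is dominant,
$(t_\alpha,e)$ is admissible as well. Cautis and Williams conjectured that there is
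a monoidal functor $\cC_{w,v}\to\KP_\alpha$ taking distinct simple objects to
distinct simple objects \cite[Conj.~1.8]{CW26}.

\begin{theoremA}
For every $\alpha$ and every $\alpha$-admissible pair $(w,v)$, there are an
integral bilinear form $b$ on $\hat{\mathsf Q}$ and an exact graded functor
$F\colon\cC_{w,v}\to\KP_\alpha$, monoidal for the product
$q^{-b(\beta,\beta')}M\circ M'$ of modules of weights $\beta,\beta'$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $F$ is fully faithful and takes simple modules to simple objects;
\item $F$ takes the frozen modules to invertible objects; and
\item the induced functor $\tC_{w,v}\to\KP_\alpha$ is an equivalence.
\end{enumerate}
See Theorem~\ref{thm:main}.
\end{theoremA}

Here $q$ is the grading shift. The twist by $b$ changes neither the abelian
category nor the ungraded product. It cannot be omitted in general. All
$r$-matrices in $\KP_\alpha$ have even degree, whereas in type $A_2$ the
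modules $L(1)$ and $L(12)$ of $\cC_{t_{\alpha_1+\alpha_2},e}$ commute up to $q^{\pm1}$.

Essential surjectivity rests on a statement about sheaves alone. Let
$\sE_{i,\ell}$ be the simple object given by the $\ell$th power of the
tautological line on the modifications of colength one at $i$. Let $\sZ$ be
the invertible object given by multiplication by the loop variable $t$.
Write $\cF_z/z^k$ for the object obtained by moving $\cF$ from $t=0$ to
$t=z$, where $z^k=0$.

\begin{theoremB}
After convolution with a power of $\sZ$, every object of $\KP_\alpha$ is a
subquotient of a finite sum of shifted convolutions of the objects
$(\sE_{i,\ell})_z/z^k$. See Theorem~\ref{thm:generation}.
\end{theoremB}

\subsection{Outline of the proof}

Liu \cite{Liu26} categorifies cluster structures
for star-shaped quivers. One geometric input there is that convolution of positive
modifications is a flat pullback of a finite-dimensional calculation
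\cite[Lem.~6.1]{Liu26}.

Section~\ref{sec:torsion} uses a similar pullback to construct a fully faithful
monoidal functor into $\KP_\alpha$ from sheaves on the stack of torsion
representations of $Q$. This proves Theorem B, and it allows us to lower the
dimension vector. Section~\ref{sec:SW} shows that Serre relations among classes
of real simple objects already determine a quiver Hecke action. We apply this
for a large dominant vector $\alpha'$ and then lower $\alpha'$ to $\alpha$.
Section~\ref{sec:kernel} finds the kernel on Grothendieck rings, using
determinant twists as in \cite[Sec.~7.1]{Liu26}. Section~\ref{sec:full} proves
fullness. If an extension of modules splits as a sheaf, then either a pole of an
$r$-matrix splits it, or it is a module over a cyclotomic quotient and splits
for that reason.

\subsection{Related work}

The closest work is that of Cautis and Vasserot \cite{CV26}. For quivers of
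finite type they construct a functor of Schur--Weyl type from graded
$R$-modules to Koszul-perverse sheaves. It sends simple modules to simple
objects or zero and is almost essentially surjective on simples, and they
deduce that simple Koszul-perverse sheaves categorify the dual canonical
basis. The existence of a functor like that of Proposition~\ref{prop:datum},
and the comparison of bases, are thus due to them. We give a separate
construction, adapted to spectral parameters, and do not use their results.
What Theorem A adds is full faithfulness and essential surjectivity on all
objects, for every dimension vector. To our knowledge the monoidal equivalence
is new even in type $A_1$, where $\KP_\alpha$ is the coherent Satake category
of $GL_n$ studied in \cite{CW19}.

In type $A_1$, Finkelberg and Fujita \cite{FF21} matched the two bases by
passing from the affine Grassmannian to the nilpotent cone. Our functor in
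Section~\ref{sec:torsion} generalizes that passage. Shan, Varagnolo, and
Vasserot \cite{SVV22} constructed an abelian equivalence between a category of
quiver Hecke modules and perverse coherent sheaves on the nilpotent cone, and
showed that it is weakly monoidal.

Functors built from $r$-matrices originate with Kang, Kashiwara, and Kim
\cite{KKK18}; an abstract version is in \cite{KKOP24b}. The use of free
resolutions in Lemma~\ref{lem:free} was suggested by Minn-Thu-Aye's
description of tilting perverse coherent sheaves \cite{MTA13}.

\subsection{Conventions}

We work over $\C$, put $\O=\C[[t]]$, and take all fiber products in the derived
sense. Loop rotation acts through its double cover, so $t$ has degree two.
A simple object is \emph{real} if its square is simple. We often use the
following fact, proved by induction on length: if an exact, fully faithful
functor between finite-length categories preserves simple objects, then its
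essential image is closed under subquotients.

\section{Preliminaries}

\subsection{The Koszul-perverse heart}\label{sec:heart}

The following facts are in \cite[Secs.~2--6]{CW26}. Let $V_1,V_2$ be subbundles
of a vector bundle over a base $B$. Let a scaling torus act trivially on $B$ and
with weight one on the fibers. For the derived intersection $\cY$ of $V_1$ and
$V_2$, the functor
\[
 \Theta=\sigma^*i_*\colon\Coh(\cY)\longrightarrow\Coh(B)
\]
is conservative, where $i\colon\cY\to V_1$ is the inclusion and $\sigma$ is the
zero section. A $t$-structure is \emph{Koszul} if tensoring with $\cV[n]$ is
$t$-exact for every vector bundle $\cV$ on $B$ of scaling weight $-n$.
Each Koszul $t$-structure on $\Coh(B)$ lifts uniquely to one on $\Coh(\cY)$ for
which $\Theta$ is $t$-exact. A perverse $t$-structure \cite{AB10} becomes
Koszul when its part of weight $-n$ is shifted by $[n]$.

A point of $\Gr_G$ is a tuple of lattices $L=(L_i)$, with base point $L^0$.
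The space of triples is the derived intersection of
\[
 V_1=\bigoplus_{i\to j}\Hom_\O(L^0_i,L^0_j),\qquad
 V_2=\bigoplus_{i\to j}\Hom_\O(L_i,L_j)
\]
in $N((t))$. Its quotient by $G_\O$, rotation, and scaling is a groupoid $X$
over the corresponding quotient $Y$ of $N_\O$. Convolution $*$ is composition
of kernels. Every coherent complex on $X$ comes, by flat pullback and closed
pushforward, from a \emph{stage}
\begin{equation}\label{eq:stage}
 (V_1/V_0)\times_{W/V_0}(V_2/V_0)
\end{equation}
over a closed subscheme of finite type. Here $V_0\subset V_1,V_2\subset W$, and
$W/V_0$ has finite rank.

The lifted perverse $t$-structure has a rigid monoidal heart of finite length,
with biexact convolution. As in \cite[Sec.~2.1]{Liu26}, we shift the components
so that the perversity of the orbit of a dominant coweight $\lambda$ is
\begin{equation}\label{eq:perversity}
 \textstyle\sum_{i,r}(r-1)\lambda_{i,r}.
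\end{equation}
Up to shifts, the simple objects are the $\mathcal P_{\lambda,\mu}$. Such an
object is supported over the closure of the orbit of $\lambda$. Over the orbit
it is the irreducible equivariant bundle $\mu$ on the classical locus, and it has
no subobject or quotient supported over the boundary. These properties
characterize it.

The category $\KP_\alpha$ is the direct summand of the heart on which scaling
acts through a fixed central cocharacter $\eta$ of weight one on $N$. The other
summands are its Koszul shifts. We retain them in Section~\ref{sec:torsion} only.

The object $\sE_{i,\ell}$ is given by $(L_i^0/L_i)^{\otimes\ell}$ on the orbit
where $L\subset L^0$ has colength $\alpha_i$; it is zero if $n_i=0$. The object
$\sZ$ is given by the trivial bundle at $L=tL^0$. Inversion in $X$ reverses
convolution and preserves the heart, up to the shifts of components. It takes
$\sE_{i,\ell}$ to a simple object $\sE^-_{i,\ell}$ on the opposite orbit.
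A simple object has a \emph{degree} $(d,e)\in\Z^I\oplus\Z$, where $d$ is the
relative colength of $L$ and $e$ is the weight of the scalar matrices in $G$.
Thus $\sE_{i,\ell}$ has degree $(\alpha_i,\ell)$.

\subsection{Affinizations and $r$-matrices}

For nilpotent $z$, the substitution $t\mapsto t-z$ acts on the groupoid $X$.
Translating $\cF\in\KP_\alpha$ over $\C[z]/z^k$ gives an iterated extension
$\cF_z/z^k$ of shifts of $\cF$. These objects form a pro-object $\cF_z$, the
\emph{affinization} of $\cF$. It is flat over $\C[z]$, and $z$ has degree two.

\begin{proposition}\label{prop:R}
After inverting $z_1-z_2$, there are isomorphisms of degree zero
\[
 \mathbf R_{\cF,\cG}\colon\cF_{z_1}*\cG_{z_2}\longrightarrow\cG_{z_2}*\cF_{z_1}.
\]
They are natural, multiplicative in each argument, and invariant under
translation. They satisfy $\mathbf R_{\cG,\cF}\mathbf R_{\cF,\cG}=1$ and the
Yang--Baxter equation. If $a=a(\cF,\cG)\in\Z$ is minimal such that
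$(z_1-z_2)^a\mathbf R_{\cF,\cG}$ is regular, then the value of this morphism at the
origin is the renormalized $r$-matrix $q^{2a}\cF*\cG\to\cG*\cF$.
\end{proposition}

\begin{proof}
In \cite[Sec.~7]{CW26}, following \cite[Sec.~5]{CW19}, the stack $X$ is spread
over the plane by replacing the disc with the formal neighborhood of the
divisor $(t-z_1)(t-z_2)=0$. One places $\cF$ at $z_1$ and $\cG$ at $z_2$ and
convolves in the two orders. Off the diagonal, factorization identifies both
results with $\cF\boxtimes\cG$. The resulting isomorphism has a pole of finite
order, and its leading coefficient is by definition the $r$-matrix. All the
listed properties except the Yang--Baxter equation hold by construction.

The formal neighborhood of a divisor does not change under a nilpotent
displacement of its points. Hence the family is constant over each Artinian
neighborhood of the origin, and the two convolutions complete to the displayed
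pro-objects. For the same reason, $\mathbf R_{\cF,\cG_u/u^k}(z_1,0)$ is the
expansion of $\mathbf R_{\cF,\cG}(z_1,u)$ in $u/z_1$. Apply naturality of
$\mathbf R_{\cF_1,-}$ to the truncations of the regular morphism
$(z_2-z_3)^a\mathbf R_{\cF_2,\cF_3}$. This gives the Yang--Baxter equation after
expansion in $z_2/z_1$ and $z_3/z_1$, which suffices by flatness.
\end{proof}

In particular $a(\cF,\cG)+a(\cG,\cF)\geq0$, and equality makes the
$r$-matrices invertible. We also use the following results of
\cite{KKKO15,KKKO18}, which hold in $\KP_\alpha$ by
\cite[Sec.~4 and Thm.~5.15]{CW19} and \cite[Cor.~1.4]{CW26}.
\begin{enumerate}[label=(R)]
\item Let $\sS$ be real and $\cF$ simple. Then all powers of $\sS$ are real,
$a(\sS^n,\cF)=na(\sS,\cF)$, and $a(\cF,\sS^n)=na(\cF,\sS)$. Each of $\sS*\cF$
and $\cF*\sS$ has a simple head, which occurs only once even up to shift and is
a shift of the socle of the other. So every nonzero homogeneous map between them
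has simple image.
\end{enumerate}

\begin{lemma}\label{lem:power}
For every linear form $\chi$ on $\Z^I\oplus\Z$ and $k\geq1$, there is a
natural endomorphism $p_{\chi,k}$ of degree $2k$ of the identity of $\KP_\alpha$
with the following properties. It acts on a convolution as the sum of its
actions on the factors. For simple $\cF$, it acts on $\cF_z$ by
$\chi(\deg\cF)z^k$.
\end{lemma}

\begin{proof}
If $L_i=g_iL^0_i$, then $\operatorname{Res}t^k\,d\log\det g_i$ is a function
on $X$, additive under composition. The scalar subgroup $\O^\times\subset G_\O$
is central and acts trivially on $N((t))$. It therefore acts on every object,
diagonally on convolutions, and so does $t^k\in\operatorname{Lie}\O^\times$.
For $k=0$ these operators act on a simple object by the coordinates of its
degree. For $k>0$ they act on it by zero, since they have nonzero degree.
Translation replaces $t^k$ by $(t+z)^k$. A linear combination of these operators
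is the required endomorphism.
\end{proof}

\subsection{The Grothendieck ring}\label{sec:K}

Put $\cK_\alpha=\C(q)\otimes K_0(\KP_\alpha)$. This is the quantized Coulomb
branch algebra \cite[Cor.~1.3]{CW26}. Fixed-point localization embeds it in the
domain of difference operators with rational coefficients in variables $x_{i,r}$,
$1\leq r\leq n_i$ \cite[Sec.~8]{FT19}. The shift $D_{i,r}$ multiplies $x_{i,r}$
by $q^{\pm2}$, with a fixed sign. Representations of $G$ give the symmetric
Laurent polynomials, such as $\dt_i=\prod_rx_{i,r}$. Up to scalars,
\begin{equation}\label{eq:diff}
 [\sZ]=\prod_{i,r}D_{i,r},\qquad
 [\sE_{i,\ell}]=\sum_rx_{i,r}^\ell\,c_{i,r}(x)D_{i,r},\qquad c_{i,r}\neq0.
\end{equation}
A \emph{monomial} is a nonzero scalar times a product of integer powers of $[\sZ]$
and the $\dt_i$. An element of degree $(d,e)$ commutes with $\dt_i$ up to
$q^{\pm2d_i}$ and with $[\sZ]$ up to $q^{\pm2e}$.

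We sometimes adjoin square roots of the $x_{i,r}$. Even then, \emph{an operator
commuting with $\cK_\alpha$ is a scalar}. Indeed, it commutes with the symmetric
polynomials, so it is a function. It commutes with the $[\sE_{i,0}]$, so it
is fixed by every shift.

\subsection{Quiver Hecke algebras}\label{sec:KLR}

For a symmetric Cartan matrix with off-diagonal entries $-m_{ij}$, the algebra
$R(\beta)$ has the usual generators $e(\nu),x_k,\tau_k$, with
$Q_{ij}(u,u')=\pm(u-u')^{m_{ij}}$. Let $L(j)$ be the simple module of weight
$\alpha_j$. The affinization $M_z$ of a module is obtained by replacing each $x_k$
with $x_k+z$. Sending $[L(j)]$ to the generator $E_j$ identifies the Grothendieck
ring over $\C(q)$ with the positive half $U^+$ of the quantum group.

The category $\cC_w$ consists of the finite-dimensional graded modules $M$ such that
$e(\gamma,\beta-\gamma)M\neq0$ only for $\gamma$ in the cone spanned by
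$\Inv(w)$. Let $A_w\subset U^+$ be its Grothendieck ring over $\C(q)$.
Both $\cC_w$ and its full subcategory $\cC_{w,v}$ are closed under subquotients,
extensions, and convolution, and $\cC_{w,e}=\cC_w$. We use four groups of results.

\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item For dominant $\Lambda$, the cyclotomic quotient $R^\Lambda$ is defined by
$x_n^{(\Lambda,\alpha_{\nu_n})}e(\nu)=0$, where $n$ is the last position.
If $P$ is projective over $R^\Lambda$, its cyclotomic induction is the cokernel
of an injective homogeneous map $P\circ L(j)_z\to L(j)_z\circ P$
\cite[Thm.~4.7]{KK12}. The determinantial module $M(w\Lambda,\Lambda)$ is
projective over $R^\Lambda$, and $M(w\Lambda,v\Lambda)$ is a direct summand of a
restriction of it. A reduced word for $w$ determines \emph{cuspidal} modules,
which are determinantial. Every simple module of $\cC_w$ is the head of an ordered
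product of cuspidal modules, whose other composition factors are lower in the
PBW order \cite{KKOP18}.

\item The finitely generated graded modules with simple subquotients in $\cC_w$
form an affine highest weight category \cite{Mur24}; see also \cite{McN17}.
Its standard modules are summands of ordered products of affinized cuspidal
modules. Its proper costandard modules are the products of cuspidal modules in the
reverse order. Thus projective objects have finite standard filtrations, and
$\Ext^1$ from a standard to a proper costandard module vanishes.

\item The \emph{frozen modules} $C_\Lambda=M(w\Lambda,v\Lambda)$ are real and
central in $\cC_{w,v}$, and $C_\Lambda\circ C_{\Lambda'}$ is a shift of
$C_{\Lambda+\Lambda'}$. The localization $\tC_{w,v}$ is abelian and right rigid.
The localization functor extends to an exact monoidal functor
$\cC_w\to\tC_{w,v}$ \cite{KKOP24a}. The category $\tC_w=\tC_{w,e}$ is rigid, and
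$\cC_w\to\tC_w$ is fully faithful \cite{KKOP21,KKOP23}. (For fullness, note that by
centrality and \cite[Lem.~3.10]{KKKO15} every submodule of $C_\Lambda\circ M$ has
the form $C_\Lambda\circ M'$, and apply this to graphs of morphisms.)

\item For $\xi$ in the graded dual of the integrable module $V(\Lambda)$, let
$\Delta(w\Lambda,\xi)\in A_w$ be the matrix coefficient of $\xi$ and the extremal
vector $\mathbf u_{w\Lambda}$. Thus $\Delta(w\Lambda,v\Lambda)=[M(w\Lambda,v\Lambda)]$.
The graded prime ideals of $A_w$ are
\[
 I_w(u)=\{\Delta(w\Lambda,\xi):\Lambda\text{ dominant},\
          \xi\perp U^-\mathbf u_{u\Lambda}\},\qquad u\leq w.
\]
Modulo $I_w(u)$, the element $\Delta(w\Lambda,u\Lambda)$ is nonzero, and it
commutes with elements of weight $\gamma$ up to $q^{\pm(w\Lambda+u\Lambda,\gamma)}$,
with a fixed sign \cite[Secs.~2.4--2.5]{LY19}.
\end{enumerate}

Finally, let $s=s_j$ satisfy $ws>w$ and $vs>v$. Up to nonzero scalars on each term,
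\begin{align}
 \Delta(ws\Lambda_j,vs\Lambda_j)\Delta(w\Lambda_j,v\Lambda_j)
 &=\Delta(ws\Lambda_j,v\Lambda_j)\Delta(w\Lambda_j,vs\Lambda_j)
   +\prod_{k\neq j}\Delta(w\Lambda_k,v\Lambda_k)^{m_{jk}},\label{eq:T}\\
 \Delta(ws\Lambda_j,v\Lambda_j)
 &\in\Delta(ws\Lambda_j,w\Lambda_j)\Delta(w\Lambda_j,v\Lambda_j)+A_w.
 \label{eq:lead}
\end{align}
The first identity is \cite[Prop.~5.4]{GLS13}. In the second,
$\Delta(ws\Lambda_j,w\Lambda_j)$ is the root vector that generates $A_{ws}$
over $A_w$. The formula follows by expanding in the PBW basis, since the last root
vector takes $\mathbf u_{ws\Lambda_j}$ to a nonzero multiple of
$\mathbf u_{w\Lambda_j}$ and kills the latter.

\section{Torsion representations}\label{sec:torsion}

\subsection{The cokernel functor}

For $d\in\Z_{\geq0}^I$, put $\fg_d=\bigoplus_i\mathfrak{gl}_{d_i}$ and
$N_d=\bigoplus_{i\to j}\Hom(\C^{d_i},\C^{d_j})$. Let $\fT_d$ be the derived locus
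$\{[t,x]=0\}\subset\fg_d\times N_d$, modulo $\prod_iGL_{d_i}$, rotation, and
scaling. It classifies representations $T$ of $Q$ in torsion $\C[t]$-modules.
Complete it along the locus where $t$ is nilpotent, and let $\fT_d^\alpha$ be the
open part where each $T_i$ can be generated by $n_i$ elements. Let $B_d^\alpha$ be
the analogous stack without $x$. We omit $d$ to denote the disjoint unions.

Over $B_d^\alpha$, the stack $\fT_d^\alpha$ is the derived intersection of
$N_d\oplus0$ with the graph of $[t,\cdot\,]$. Give the orbit of Jordan type $\lambda$
the perversity \eqref{eq:perversity}, which is half its codimension in the nilpotent
cone. Let $\cT^\alpha\subset\Coh(\fT^\alpha)$ be the heart of the lifted $t$-structure.

Pullback to the stack $\fT^{(2)}$ of short exact sequences, followed by proper
pushforward, defines the Hall product \cite{PS23}. Submodules and quotients of a
$\C[t]$-module need no more generators than the module itself. Hence the Hall product
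is defined on $\Coh(\fT^\alpha)$, and restriction from $\fT^{\alpha'}$ to
$\fT^\alpha$ is monoidal and $t$-exact for $\alpha'\geq\alpha$.

Over the formal subscheme $\Gr^+=\{L\subset L^0\}$, put
\[
 V_0=\bigoplus_{i\to j}\Hom_\O(L_i^0,L_j),\qquad
 W^+=\bigoplus_{i\to j}\Hom_\O(L_i,L_j^0),\qquad
 \mathfrak k=\bigoplus_i\Hom_\O(L^0_i,L_i).
\]
Let $H$ and $\cY$ be the equivariant quotients of $V_1\times_{W^+}V_2$ and of the
stage \eqref{eq:stage} for $(V_0,W^+)$. For $T=L^0/L$, the complex
$V_0\to V_1\oplus V_2\to W^+$ computes $\bigoplus R\Hom_\O(T_i,T_j)$, and so does
$[t,\cdot\,]\colon N_d\to N_d$. Therefore $\cY$ is the base change of $\fT^\alpha$
along the map $L\mapsto T$ from the equivariant quotient of $\Gr^+$ to $B^\alpha$.

Two surjections $L^0\to T$ differ locally by an element of $G_\O$, so this map is a
gerbe. Its relative inertia consists of the invertible elements of $1+\mathfrak k$,
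a pro-smooth group with connected fibers and Lie algebra $\mathfrak k$. We obtain
\[
 X\xleftarrow{\ j\ }H\xrightarrow{\ u\ }\cY\xrightarrow{\ p\ }\fT^\alpha,
 \qquad \Pi_\alpha=j_*u^*p^*,
\]
where $j$ is a closed immersion, $u$ is a $V_0$-torsor, and $p$ is a gerbe.

\begin{proposition}\label{prop:Pi}
The functor $\Pi_\alpha$ is monoidal, $t$-exact, and compatible with affinization.
On $\cT^\alpha$ it is fully faithful and preserves simple objects. Its image contains
the $\sE_{i,\ell}$ and every $\mathcal P_{\lambda,\mu}$ with all $\lambda_{i,r}>0$.
Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $j_*u^*$ is fully faithful on the heart of $\Coh(\cY)$;
\item if $\cF,\cG\in\cT^\alpha$ and
$\Hom(\mathfrak k/t^n\mathfrak k\otimes p^*\cF,p^*\cG)=0$ for all $n$,
then every extension of $p^*\cF$ by $p^*\cG$ is a pullback along $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Products.} The stack $H$ classifies generically invertible maps $P'\to P$ of
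representations of $Q$ in vector bundles on the disc, and $pu$ takes the cokernel $T$.
Factorizations $P'\to P''\to P$ correspond to short exact sequences
$T'\to T\to T''$, through $P''=P\times_TT'$. Thus
$H\times_YH=H\times_{\fT}\fT^{(2)}$, and likewise for longer chains.
Proper base change makes $(pu)^*$ monoidal. The map $j$ respects composition and is
the identity on $Y$, so base change also makes $j_*$ monoidal. All these maps commute
with translation of $t$.

\emph{Exactness.} The functor $j_*u^*$ commutes with $\Theta$. On $\cY$ there are two
versions of $\Theta$, coming from the two complexes above. Locally on the base, two
quasi-isomorphic two-term complexes of bundles differ by summands
$\cV\xrightarrow{1}\cV$. Such a summand tensors $\Theta$ with
$\bigoplus_k\wedge^k\cV^\vee[k]$, which does not change its amplitude for a Koszul
perverse $t$-structure. The map $\Gr^+\to B^\alpha$ is smooth and matches the orbits
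and their perversities. Hence $\Pi_\alpha$ is $t$-exact and conservative. This argument
applies to every monotone and comonotone perversity.

\emph{Assertion} (a). Let $\cF,\cG$ lie in the heart of a stage. Pullback to a
$V_0$-torsor replaces $R\Hom(\cF,\cG)$ by a filtered complex with additional pieces
$R\Hom(\cF,\cG\otimes\operatorname{Sym}^nV_0^\vee)$, $n\geq1$. If $W^+$ is enlarged
to $W$, the fiber of $j^*j_*\cF\to\cF$ has a filtration with pieces
$\cF\otimes\operatorname{Sym}^n(W/W^+)^\vee[2n]$, $n\geq1$. By the Koszul property,
the $n$th piece contributes only in degrees $\geq n$ in both cases. So $\Hom$ is unchanged.

\emph{The gerbe.} Let $\cH$ be the part of scaling weight zero in the pushforward of
$R\mathcal Hom(\cF,\cG)$ to the base, computed on a finite thickening. For bundles
$\cV$ of weight zero and $n<0$, we have
$\Hom(\cV,\cH[n])=\Hom(\cV\otimes\cF,\cG[n])=0$. Thus $\cH$ lies in degrees $\geq0$.
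By flat base change, $p^*\cH$ computes $\Ext(p^*\cF,p^*\cG)$. Since $p$ is a gerbe,
the cone of $\cH\to p_*p^*\cH$ lies in degrees $\geq1$, so $p^*$ is fully faithful.
The first cohomology sheaf of the cone consists of the homomorphisms from the inertia group
to $H^0(\cH)$. These are determined by their derivatives $\mathfrak k\to p^*H^0(\cH)$.
This proves (b).

\emph{Simple objects.} Fix an orbit $\lambda$ in $B^\alpha$ and an irreducible
equivariant bundle $\mu$ on it. Pull $\mu$ back to the classical locus, shift it into
the heart, and extend it to an object of the heart over the orbit closure. Lower and
raise the perversity by one on the boundary, and apply the truncations
$\tau^+_{\geq0}\tau^-_{\leq0}$ for the two lifted $t$-structures. Call the result
$S_{\lambda,\mu}$. By the exactness just proved and \cite[Sec.~4]{AB10},
$\Theta\Pi_\alpha S_{\lambda,\mu}$ is perverse and has no subobject or quotient on the
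boundary. The same therefore holds for $\Pi_\alpha S_{\lambda,\mu}$. The stabilizer
of $L$ surjects onto $\operatorname{Aut}T$, so $\Pi_\alpha S_{\lambda,\mu}$ is simple,
and hence so is $S_{\lambda,\mu}$.

By d\'evissage over the orbits, the classes of the $S_{\lambda,\mu}$ span
$K_0(\cT^\alpha)$. So there are no other simple objects. If all $\lambda_{i,r}>0$,
the two stabilizers have the same reductive quotient, and every $\mu$ occurs.
The case $d=\alpha_i$ gives the $\sE_{i,\ell}$.
\end{proof}

We write $\sE_{i,\ell}$ also for the corresponding object of $\cT^\alpha$. Its Hall
square is the pushforward of $(\det T)^\ell$ along the Springer resolution for
$\mathfrak{gl}_2$. This is a line bundle on the nilpotent cone, which is a simple
object. Thus $\sE_{i,\ell}$ and $\sE_{i,\ell}^-$ are real when $n_i>0$.

\subsection{Generation}

\begin{lemma}\label{lem:stable}
For $\cF\in\KP_\alpha$ and all large $k$, the object $\cF*\sZ^k$ lies in
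$\Pi_\alpha(\cT^\alpha)$.
\end{lemma}

\begin{proof}
Up to shift, convolution with $\sZ^k$ is pushforward along $L\mapsto t^kL$. This fixes
$V_1$ and $V_2$, and replaces $V_0,W^+,\mathfrak k$ by
$t^kV_0,t^{-k}W^+,t^k\mathfrak k$. The object $\cF$ comes from some stage
\eqref{eq:stage}, so $\cF*\sZ^k$ lies in the image of $j_*u^*$ for large $k$.

If $\cF$ is simple, Proposition~\ref{prop:Pi} applies directly. Otherwise choose a
nontrivial sequence $0\to\cF'\to\cF\to\cF''\to0$ and use induction on length.
By parts (a) and (b) of that proposition, it suffices to prove
\[
 \Hom(t^m\mathfrak k/t^{m+1}\mathfrak k\otimes\cF'',\cF')=0
 \qquad\text{for all }m\geq k.
\]
The source is the fixed object $\mathfrak k/t\mathfrak k\otimes\cF''$ of the heart, with
its grading shifted by $2m$. Both objects have finite length, so they have no common
composition factor when $m$ is large.
\end{proof}

\begin{lemma}\label{lem:free}
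Every $\cF\in\cT^\alpha$ is a subquotient of a finite sum of shifted products of the
objects $(\sE_{i,\ell})_z/z^k$.
\end{lemma}

\begin{proof}
Fix the component $d$. An object of the heart on an open substack extends to an
object of the heart on the whole stack, so we may assume $\alpha\geq d$. Regard $\cF$
as a complex on $\fT_d$ with nilpotent support. Let $S$ be the ring of invariant
polynomials on $\fg_d$. Below, $J\subset S$ is a graded ideal of finite codimension
and $P/J$ means $P\otimes^L_SS/J$.

The stack $\fg_d/\prod GL_{d_i}$ is a vector space modulo a reductive group. Hence
$\Theta\cF$ is represented by a bounded complex with terms $M^n\otimes\O_{\fg_d}$.
Here the $M^n$ are finite-dimensional representations, each scaling weight carrying its
Koszul shift. The nilpotent cone is Cohen--Macaulay, so each
$(M^n\otimes\O_{\fg_d})/J$ is perverse. Thus the perverse $H^0$ of $(\Theta\cF)/J$ is
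a subquotient of $(M^0\otimes\O_{\fg_d})/J$. If $J$ annihilates $\Theta\cF$, this
$H^0$ is $\Theta\cF$ itself.

The functor $\Theta$ has the $S$-linear left adjoint
$\Theta^L=i^*\sigma_*(-\otimes\det N_d[-\dim N_d])$. Up to rotation shifts, the composite
$\Theta\Theta^L$ tensors with
$\bigoplus_{k,l}\wedge^kN_d^\vee[k]\otimes\wedge^lN_d[-l]$. So $\Theta^L$ is $t$-exact.
The counit $\Theta^L\Theta\cF\to\cF$ is surjective, because it splits after applying
$\Theta$. Consequently $\cF$ is a subquotient of $P/J$, where
$P=\Theta^L(M^0\otimes\O_{\fg_d})$. All the $P/J$ lie in the heart, so they form a
pro-object $\hat P$ that is flat over $S$.

Let $h\in S$ be the discriminant of all the eigenvalues of $t$, at all vertices
together. Where $h\neq0$, the operator $[t,\cdot\,]$ is invertible. There $\fT_d$ is an
open set of diagonal matrices modulo the normalizer of the torus, and each stack of
complete flags is the finite \'etale cover that orders the eigenvalues. The pullback of
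$P$ to this cover is a sum of characters with their Koszul shifts. So $P$ is a direct
summand, where $h\neq0$, of a finite sum $P'$ of shifted Hall products of the line
bundles $T_i^{\otimes\ell}$ on the stacks $\fT_{\alpha_i}$.

Clearing denominators gives homogeneous maps $P\to P'\to P$ whose composite is a power
of $h$. By flatness, $\hat P\to\hat P'$ is injective. The completion of
$T_i^{\otimes\ell}$ is $(\sE_{i,\ell})_z$. Hence $P/J$ is a subquotient of a
truncation of $\hat P'$, which has the required form.
\end{proof}

The two lemmas, followed by projection to the summand $\KP_\alpha$, prove Theorem B.

\begin{theorem}\label{thm:generation}
For $\cF\in\KP_\alpha$ and large $m$, the object $\cF*\sZ^m$ is a subquotient of a
finite sum of shifted convolutions of the objects $(\sE_{i,\ell})_z/z^k$.
\end{theorem}

\section{The Schur--Weyl functor}\label{sec:SW}

\subsection{Serre relations and $r$-matrices}

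\begin{lemma}\label{lem:roots}
Let $\sS$ be real and $\cF$ simple, and suppose that
$\sum_kc_k[\sS]^{n-k}[\cF][\sS]^k=0$ with $c_k\in\C(q)$. Then $\sum_kc_kx^k$ vanishes at
$x=q^{2a(\sS,\cF)}$ and at $x=q^{-2a(\cF,\sS)}$.
\end{lemma}

\begin{proof}
Put $a=a(\sS,\cF)$, and let $\cG$ be the head of $\sS^n*\cF$. By (R), the $r$-matrix of
$\sS^n$ and $\cF$ is the composite of $n$ elementary ones. Hence $q^{2ka}\cG$ occurs in
$\sS^{n-k}*\cF*\sS^k$. It occurs once and no other shift of $\cG$ occurs, by (R) and
commutativity of the Grothendieck ring at $q=1$. Taking the coefficient of $[\cG]$ gives
the first root. The head of $\cF*\sS^n$ gives the second.
\end{proof}

In the next proposition, $R$ and $U^+$ belong to an arbitrary symmetric Cartan matrix.
Given an integral bilinear form $b$ on its root lattice, call a linear map $\varphi$
\emph{$b$-multiplicative} if $\varphi(xy)=q^{b(\beta,\gamma)}\varphi(x)\varphi(y)$ for $x,y$
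of weights $\beta,\gamma$. Call a functor \emph{$b$-monoidal} if it is monoidal for the
product in Theorem A.

\begin{proposition}\label{prop:SW}
Let $\sS_j\in\KP_\alpha$ be real simple objects. Let $\varphi$ be the $b$-multiplicative map
on the free algebra with $\varphi(E_j)=[\sS_j]$. Suppose that for each pair $i\neq j$ it kills
at least one of the two Serre relations. Then there is a right exact $b$-monoidal functor $F$
from finite-dimensional graded $R$-modules to $\KP_\alpha$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $F(L(j))=\sS_j$, and $F$ commutes with affinization;
\item $F$ is exact on modules of finite projective dimension, and $[FM]=\varphi[M]$ for them;
\item for every $w$, all modules in $\cC_w$ have finite projective dimension, and $F$ takes
the simple ones to simple objects or zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $b_{ij}=b(\alpha_i,\alpha_j)$. The polynomial attached by Lemma~\ref{lem:roots} to the
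Serre relation of degree $m_{ij}+1$ in $E_i$ has the roots $q^{b_{ij}-b_{ji}+s}$, for
$s=-m_{ij},-m_{ij}+2,\ldots,m_{ij}$. Therefore, for both orders of $i$ and $j$,
\[
 \kappa_{ij}:=\tfrac12(m_{ij}+b_{ij}-b_{ji})\in\Z,\qquad
 a(\sS_i,\sS_j)\leq\kappa_{ij},\qquad \kappa_{ij}+\kappa_{ji}=m_{ij}.
\]
Since $\sS_j$ is real, $\mathbf R_{\sS_j,\sS_j}$ is regular and equals $\pm1$ on the diagonal.
We multiply it by this sign.

The construction now follows \cite[Sec.~3]{KKK18}. For $\beta$ of height $n$, put
\[
 \mathbb S_\beta=\bigoplus_\nu q^{\sum_{k<l}b_{\nu_k\nu_l}}
 (\sS_{\nu_1})_{x_1}*\cdots*(\sS_{\nu_n})_{x_n}.
\]
Let $s_k$ be $\mathbf R$ on the factors $k,k+1$, followed by the exchange of $x_k$ and $x_{k+1}$.
By Proposition~\ref{prop:R}, the $s_k$ define a semilinear action of the symmetric group once the
differences $x_k-x_l$ are inverted. Set
\begin{equation}\label{eq:tau}
 \tau_ke(\nu)=
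 \begin{cases}
 (x_k-x_{k+1})^{-1}(s_k-1)e(\nu),&\nu_k=\nu_{k+1},\\
 s_k(x_k-x_{k+1})^{\kappa_{\nu_k\nu_{k+1}}}e(\nu),&\nu_k\neq\nu_{k+1}.
 \end{cases}
\end{equation}
These operators are regular by the preceding paragraph, and their degrees are $-2$ and
$m_{\nu_k\nu_{k+1}}$. They are given by the formulas of the polynomial representation, so they
satisfy the relations of $R(\beta)$. Make $\mathbb S_\beta$ a right module by the anti-involution
fixing the generators, and put $FM=\mathbb S_\beta\otimes_{R(\beta)}M$. Transitivity of tensor
products makes $F$ a $b$-monoidal functor. Translation invariance of $\mathbf R$ gives (a).

For (b), let $S=\C[x_1,\ldots,x_n]^{\mathfrak S_n}$. Define a trace $R(\beta)\to S$ by taking the
coefficient of the longest word in the $\tau_k$, summing over $\nu$, and applying the longest
Demazure operator. The associated pairing is triangular for the length filtration, and its
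diagonal blocks are the perfect Demazure pairings. So $R(\beta)$ is a Frobenius algebra over $S$.

Consequently a right module $\mathbb S$ that is flat over $S$ embeds, with an $S$-linear splitting, in
$\Hom_S(R(\beta),\mathbb S)\simeq\mathbb S\otimes_SR(\beta)$. This module is flat over $R(\beta)$,
and the cokernel $\mathbb S'$ is again flat over $S$. Thus
$\operatorname{Tor}_k(\mathbb S,M)=\operatorname{Tor}_{k+1}(\mathbb S',M)$ for $k>0$.
Iterating from $\mathbb S_\beta$, we find that $\operatorname{Tor}_{>0}(\mathbb S_\beta,M)=0$
whenever $M$ has finite projective dimension. The formula $[FM]=\varphi[M]$ holds, in Laurent series
in $q$, for the modules $R(\beta)e(\nu)$. Their classes span those of all projective modules over
$\C(q)$. A finite resolution gives the formula for $M$.

For (c), convolution and restriction are exact and preserve projective modules. By (H1) and
induction, projective $R^\Lambda$-modules have finite projective dimension over $R$. The same follows
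for determinantial modules and their products, and then for all simple modules of $\cC_w$ by
induction on the PBW order. A simple $M\in\cC_w$ of positive height is the image of a homogeneous map
$M'\circ L(j)\to L(j)\circ M'$, where $M'$ is a simple submodule of $e(\beta-\alpha_j,\alpha_j)M$.
The definition of $\cC_w$ gives $M'\in\cC_w$. By (b), $FM$ is the image of a map
$FM'*\sS_j\to\sS_j*FM'$. Induction and (R) finish the proof.
\end{proof}

Formula \eqref{eq:tau} expresses the $s_k$ inside a localization of $R$. The products of the $s_k$ that
exchange two blocks therefore define morphisms of $R$-modules, and by construction
\begin{equation}\label{eq:FR}
 \mathbf R_{M,M'}\colon M\circ M'_z\longrightarrow(M'_z\circ M)[z^{-1}],\qquad
 F(\mathbf R_{M,M'})=\pm\mathbf R_{FM,FM'}.
\end{equation}

\subsection{The affine duality datum}

We return to affine $R$. Let $\cC_\infty$ and $A_\infty$ be the unions of the $\cC_w$ and $A_w$ with
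$\Inv(w)\subset\Phi^>$. Translations by dominant elements are cofinal among these $w$.

\begin{proposition}\label{prop:datum}
Suppose that $(\alpha',\alpha_i)>0$ for all $i\in I$. There are real simple objects
$\sS_j\in\KP_{\alpha'}$, $j\in\hat I$, and a form $b$ that satisfy the hypothesis of
Proposition~\ref{prop:SW}. The form $b$ vanishes when either argument is $\delta$.
The algebra $A_\infty$ has generators $y_{i,\ell}$ of weights $\alpha_i+\ell\delta$, $\ell\geq0$, and
for a fixed sign $\epsilon$,
\begin{equation}\label{eq:phi}
 \varphi(y_{i,\ell})\in\C(q)^\times[\sE_{i,\epsilon\ell}].
\end{equation}
\end{proposition}

\begin{proof}
Let $\tilde U$ be the quantum loop algebra with parameter $\mathsf v$ and Drinfeld generators
$e_{i,r},f_{i,r},\psi^\pm_{i,\pm s}$, except that $K_i=\psi^+_{i,0}$ and $\psi^-_{i,0}$ are independent.
Rescaling by square roots of the central elements $K_i\psi^-_{i,0}$ recovers the usual algebra.
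By \cite{Bec94a,Bec94b} there is a homomorphism $\iota\colon U^+\to\tilde U$ under which
$e_{i,\ell}$, for $\ell\geq0$, and $f_{i,1}K_i^{-1}$ are the images of root vectors. Call the former
root vectors $y_{i,\ell}$. We take $\mathsf v$ to be whichever of $q^{\pm1}$ makes Beck's PBW
convention agree with that of the cuspidal modules. The $y_{i,\ell}$ then generate $A_\infty$.

The operators $\partial_j(y)=[f_{j,0},y]K_j^{-1}$, $j\in I$, are the lowering operators of an adjoint
action of the finite quantum group. By the Serre relations, $\iota(E_0)$ is the lowest weight vector of
a copy of the adjoint representation. This copy consists of the elements of degree one in $E_0$ that
are killed by Lusztig's skew derivations indexed by $I$, and it contains $y_1=f_{i,1}K_i^{-1}$.
Choose roots $\beta_1=\alpha_i$ and $\beta_{k+1}=\beta_k+\alpha_{j_k}$, ending with the highest root
$\beta_h$. Put $y_{k+1}=\partial_{j_k}y_k$. Then $y_h$ is a nonzero multiple of $\iota(E_0)$. Since
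$\beta_k+2\alpha_{j_k}$ is not a root, we have $\partial_{j_k}^2y_k=0$, that is,
\begin{equation}\label{eq:quadratic}
 f_{j_k,0}\,[f_{j_k,0},y_k]=\mathsf v^2\,[f_{j_k,0},y_k]\,f_{j_k,0}.
\end{equation}

Let $U_{\alpha'}$ be the shifted algebra of \cite[Sec.~5]{FT19}, in which $\psi^-_{i,r}=0$ for
$r>-(\alpha',\alpha_i)$. The image of $\iota$ lies in the subalgebra of $\tilde U$ generated by
$K_i^{-1}$, $\psi^-_{i,0}$, and $e_{i,r},f_{i,r},\psi^+_{i,r}$ with $r\geq0$. This subalgebra maps to
$U_{\alpha'}$ by $\psi^-_{i,0}\mapsto0$, with the other generators unchanged. Indeed, the triangular
decompositions \cite[Prop.~5.1]{FT19} define the map, and the rules for reordering the three factors
agree because $(\alpha',\alpha_i)>0$. Compare \cite[Sec.~3]{Her23}.

By \cite[Thms.~7.1 and 8.1]{FT19}, there is a homomorphism
$U_{\alpha'}\to\cK_{\alpha'}[\dt_i^{1/2}]$ with the following form. Up to scalars, it sends the leading
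Cartan generators to products of powers of the $\dt_i^{1/2}$. It sends the two series $e_{i,r}$ and
$f_{i,r}$ to the two series $[\sE_{i,\ell}]$ and $[\sE^-_{i,\ell}]$, multiplied by such products
independent of $r$. The Drinfeld relations have two symmetries that invert $\mathsf v$: one exchanges
$e$ and $f$, and the other reverses $r$ and exchanges $\psi^+$ and $\psi^-$. Using them and shifting
indices, we may assume that $\mathsf v$ has the chosen value and that $e_{i,r}$ corresponds to
$\sE_{i,\epsilon r}$. Put $\sS_i=\sE_{i,0}$ for $i\in I$.

We claim that the image of each $y_k$ is the class of a real simple object, up to a scalar and powers of
the $\dt_i^{1/2}$. None of these images vanishes. Otherwise $E_0$ would map to zero, and so would
$y_{i,1}$, which lies in the ideal generated by $E_0$. The claim holds for $k=1$. If it holds for $k$,
move the determinants in \eqref{eq:quadratic} to the left. The result is a twisted Serre relation of
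type $A_2$ between two real simple objects. The image of $y_{k+1}$ is one of the two $q$-commutators into
which this relation factors. In type $A_2$ these commutators are multiples of the classes of the real
simple modules $L(12)$ and $L(21)$, and $\cC_{w_0}$ contains all modules. So Proposition~\ref{prop:SW}
gives the claim for $k+1$. The case $k=h$ defines $\sS_0$.

After rescaling the generators, $E_j$ maps to $m_{\alpha_j}[\sS_j]$, where $m_{\alpha_j}$ is a product of
powers of the $\dt_i^{1/2}$. Extend $m$ multiplicatively to $\hat{\mathsf Q}$, and write the image of
$x\in U^+_\beta$ as $m_\beta\varphi(x)$. Then $\varphi(x)\in\cK_{\alpha'}$. Taking $x=y_{i,1}$ shows that
$m_\delta$ has integer exponents. We absorb it into $\sS_0$, so that $m_\delta=1$ and \eqref{eq:phi} holds.
Define $b$ by $\varphi(x)m_\gamma=q^{b(\beta,\gamma)}m_\gamma\varphi(x)$. Then $\varphi$ is
$b$-multiplicative, and $b$ vanishes on $\delta$ by Section~\ref{sec:K}.
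\end{proof}

From now on we identify the degree $(d,e)$ with $d+\epsilon e\delta\in\hat{\mathsf Q}$. By
\eqref{eq:phi}, $\varphi$ then preserves degrees, and $\sS_j$ has degree $\alpha_j$.

\subsection{Lowering the dimension vector}

Let $F'$ be the functor given by Propositions~\ref{prop:SW} and~\ref{prop:datum}.

\begin{lemma}\label{lem:lift}
We have $F'(\cC_\infty)\subset\Pi_{\alpha'}(\cT^{\alpha'})$.
\end{lemma}

\begin{proof}
The right side is closed under sums, products, subquotients, and truncated affinization, by
Proposition~\ref{prop:Pi}. Let $M\in\cC_w$ be simple with $F'M\neq0$. By \eqref{eq:phi}, the simple object
$F'M$ is a composition factor of a shifted product of objects $\sE_{i,\ell}$, so it lies in the right side.
It now suffices to embed each projective object $P$ of (H2) in a finite sum of shifted products of affinized
cuspidal modules.

A standard module embeds by $r$-matrices in the reversed product $\nabla$ of the same affinized cuspidal
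modules. The module $\nabla$ has a filtration by shifts of a proper costandard module, finite in each degree.
Hence $\Hom(-,\nabla)$ is exact on modules with a standard filtration. Choose such a filtration $P_k$ of $P$.
Each map $P_k\to P_k/P_{k-1}\hookrightarrow\nabla_k$ extends to $P$, and the sum of these extensions is injective.
\end{proof}

For $\alpha\leq\alpha'$ we can therefore define
\begin{equation}\label{eq:F}
 F_\alpha\colon\cC_\infty\xrightarrow{\ \Pi_{\alpha'}^{-1}F'\ }\cT^{\alpha'}
 \xrightarrow{\ \mathrm{res}\ }\cT^\alpha\xrightarrow{\ \Pi_\alpha\ }\KP_\alpha.
\end{equation}
Restriction to an open substack is a $t$-exact Verdier quotient, so $\mathrm{res}$ is a Serre quotient.
Hence $F_\alpha$ is exact and $b$-monoidal, commutes with affinization, and takes simple modules to simple
objects or zero. The induced map $\varphi_\alpha\colon A_\infty\to\cK_\alpha$ satisfies \eqref{eq:phi} and
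preserves degrees. The same formula shows that $F_\alpha$ takes values in the summand $\KP_\alpha$.
Note that $F_{\alpha'}=F'$ on $\cC_\infty$.

\section{The kernel on Grothendieck rings}\label{sec:kernel}

\begin{theorem}\label{thm:kernel}
Let $(w,v)$ be $\alpha$-admissible. Then $v\leq w$, and the kernel of $\varphi_\alpha$ on $A_w$ is $I_w(v)$.
The elements $\varphi_\alpha\Delta(w\Lambda,v\Lambda)$ are monomials, and inverting them in
$\varphi_\alpha(A_w)$ gives $\cK_\alpha$.
\end{theorem}

\begin{proof}
Call $w$ \emph{sufficient} if the monomials lying in $\varphi_\alpha(A_w)$ generate the group of all
monomials, and inverting them in $\varphi_\alpha(A_w)$ gives $\cK_\alpha$.

\emph{Step 1: $t_\lambda$ is sufficient when $\lambda$ is very dominant.}
Each $\varphi_\alpha(A_w)$ is spanned by classes of simple objects, and so is its localization at monomials.
If one of these algebras contains the class of an object, it therefore contains the classes of its
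composition factors.

Let $V$ be an irreducible representation of $G$. By Proposition~\ref{prop:Pi} and Lemma~\ref{lem:free}, the
simple object with class proportional to $[V][\sZ]$ is a composition factor of a product of objects
$\sE_{i,\ell}$. Tensoring with $\det T$ is a monoidal autoequivalence of $\cT^\alpha$. Up to shifts, it raises
each $\ell$ by one and multiplies $[V][\sZ]$ by $\prod_i\dt_i$. By \eqref{eq:phi},
\[
 [V]\,\bigl(\textstyle\prod_i\dt_i\bigr)^{\epsilon m}[\sZ]\in\varphi_\alpha(A_\infty)\qquad(m\gg0).
\]
Apply this to the trivial representation and the finitely many fundamental ones, including the determinants.
For very dominant $\lambda$, the monomials in $\varphi_\alpha(A_{t_\lambda})$ then generate all monomials, and
the localization contains all symmetric Laurent polynomials. It also contains $n_i$ consecutive classes
$[\sE_{i,\ell}]$ for each $i$. By \eqref{eq:diff} and the Cayley--Hamilton identity, it contains all of them.
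Theorem~\ref{thm:generation} now shows that it contains every simple class.

\emph{Step 2: the theorem holds for sufficient $w$.}
The kernel on $A_w$ is a graded prime ideal, since $\cK_\alpha$ is a domain. By (H4) it equals $I_w(u)$ for some
$u\leq w$. Put $d_\Lambda=\varphi_\alpha\Delta(w\Lambda,u\Lambda)$, a nonzero element of degree
$\beta=u\Lambda-w\Lambda$. It commutes with elements of $\varphi_\alpha(A_w)$ of degree $\gamma$ up to the power of $q$
with exponent
\begin{equation}\label{eq:character}
 \pm(w\Lambda+u\Lambda,\gamma)+b(\gamma,\beta)-b(\beta,\gamma).
\end{equation}
This is linear in $\gamma$, so by sufficiency the same rule holds on all of $\cK_\alpha$.

At $\gamma=\delta$ the exponent is $\pm2k$, where $k$ is the level of $\Lambda$. Hence some
$[\sZ]^{\pm k}\prod_i\dt_i^{c_i}$ with $c_i\in\frac12\Z$ obeys the same rule. By Section~\ref{sec:K}, $d_\Lambda$ is a
scalar multiple of it. The $c_i$ are integers because $d_\Lambda\in\cK_\alpha$, so $d_\Lambda$ is a monomial.

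Take $\Lambda,\Lambda'$ of the same level, and put $\xi=w(\Lambda-\Lambda')$. Every integral weight $\xi$ of level zero
arises in this way. Then $d_\Lambda d_{\Lambda'}^{-1}$ is a multiple of some $\prod_i\dt_i^{c_i}$. Comparing degrees gives
$uw^{-1}\xi-\xi=\epsilon(\sum_ic_in_i)\delta$. So the terms involving $b$ cancel in \eqref{eq:character}, and
commutation with $[\sE_{i,0}]$ gives $c_i=\pm(\xi,\alpha_i)$ whenever $n_i>0$. It follows that
\[
 uw^{-1}\xi=\xi\pm(\xi,\alpha)\delta,\qquad\text{so}\qquad u=t_{\pm\alpha}w,
\]
with a sign independent of $w$. For $w=t_\lambda$ with $\lambda$ very dominant, the inequality $u\leq w$ forces the
minus sign. Thus $u=v$. The formula for $c_i$ shows that the group generated by scalars and the $d_\Lambda$ contains
each $\dt_i$. Taking $\Lambda$ of level one shows that it contains $[\sZ]$. This proves the theorem for $w$.

\emph{Step 3: descent.}
Let $(w,v)$ be admissible, and choose a very dominant $\lambda$ with $\Inv(w)\subset\Inv(t_\lambda)$. We show that $w$
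is sufficient by induction on $\ell(t_\lambda)-\ell(w)$. If $w\neq t_\lambda$, choose $s=s_j$ with
$w\alpha_j\in\Inv(t_\lambda)$. The root $v\alpha_j$ has the same positive finite part as $w\alpha_j$. It is positive,
since otherwise $-v\alpha_j$ would lie in $\Inv(v)\subset\Phi^>$. So $ws>w$, $vs>v$, and $(ws,vs)$ is admissible.

By induction and Step 2, the theorem holds for $(ws,vs)$. In particular $\varphi_\alpha$ kills
$\Delta(ws\Lambda_j,v\Lambda_j)$, which lies in $I_{ws}(vs)$ for weight reasons. By \eqref{eq:T}, the elements
$\varphi_\alpha\Delta(w\Lambda_k,v\Lambda_k)$ are monomials, and they generate the same group, up to scalars, as those for
$(ws,vs)$. By \eqref{eq:lead}, the image of the last generator of $A_{ws}$ lies in the localization of
$\varphi_\alpha(A_w)$. Hence $w$ is sufficient.
\end{proof}

\section{Full faithfulness for a dominant translation}\label{sec:full}

In this section $w=t_{\alpha'}$, $v=e$, and $F=F'$. Since $I_w(e)=0$, Theorem~\ref{thm:kernel} shows that $F$ takes
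distinct simple modules of $\cC_w$ to distinct simple objects. It also shows that $F$ takes the frozen modules
$C_\Lambda$ to invertible objects. So $F$ extends to an exact faithful $b$-monoidal functor on $\tC_w$.

\begin{lemma}\label{lem:head}
For $j\in\hat I$ and very dominant $\Lambda$, the functor $F$ kills no nonzero homogeneous map
$C_\Lambda\circ L(j)\to L(j)\circ C_\Lambda$.
\end{lemma}

\begin{proof}
Every simple reflection occurs in $w$, so $C_{\Lambda_j}$ has positive height. Its words end in $j$, so it is a quotient
of $M'\circ L(j)$ for a simple $M'\in\cC_w$. For very dominant $\Lambda$, coevaluation in $\tC_w$ gives an embedding
$C_\Lambda\to M''\circ M'$ with $M''\in\cC_w$. The composite
\[
 C_\Lambda\circ L(j)\longrightarrow M''\circ M'\circ L(j)\longrightarrow M''\circ C_{\Lambda_j}
\]
is nonzero, since $M'$ is simple \cite[Lem.~3.10]{KKKO15}. Thus the simple head of $C_\Lambda\circ L(j)$ lies in $\cC_w$,
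and $F$ does not kill it. This head is the image of any map as in the statement. Now use Proposition~\ref{prop:SW}(b).
\end{proof}

\begin{lemma}\label{lem:self}
Let $\Lambda$ be very dominant, and let $M$ be an extension of a shift of $C=C_\Lambda$ by $C$. If $FM$ is semisimple,
then so is $M$.
\end{lemma}

\begin{proof}
Let $M$ have weight $\beta$ and height $n$. The degrees of the $\sS_j$ form a basis of $\hat{\mathsf Q}$. By
Lemma~\ref{lem:power}, the $k$th power sum of the variables $x_a$ of a given color acts on $FM$ as some $p_{\chi,k}$.
This is zero, since $FM$ is semisimple. By faithfulness these power sums vanish on $M$.

Fix $j\in\hat I$. Let $m(M)$ be the least $m\geq0$ such that $x_n^m$ kills $e(\beta-\alpha_j,\alpha_j)M$. We compute the
order of the pole of $\mathbf R=\mathbf R_{M,L(j)}$. Let
\[
 \mathrm{pr}\colon e(\beta,\alpha_j)\bigl(L(j)_z\circ M\bigr)\longrightarrow M[z]
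\]
take the coefficient of $\tau_n\cdots\tau_1$. It is $R(\beta)$-linear and carries $x_{n+1}$ to $z$. It exhibits
$L(j)_z\circ M$ as a coinduced module \cite[Thm.~2.2]{LV11}. Hence $\mathbf R$ and $\rho=\mathrm{pr}\circ\mathbf R$ have
poles of the same order.

By \eqref{eq:tau}, $\rho(y\otimes1)$ is obtained from $y\in e(\nu)M$ by applying $\pm\prod_a(z-x_a)^{c(\nu_a)}$, where the
integers $c(\nu_a)$ depend only on the colors. Since the power sums vanish, $\rho(y\otimes1)=\pm z^gy$ for an integer $g$
depending only on $\beta$ and $j$. If $\nu_n=j$, the relation $x_{n+1}\tau_n=\tau_nx_n\pm1$ then gives
\[
 \rho\bigl(\tau_n(y\otimes1)\bigr)=\pm z^g(z-x_n)^{-1}y.
\]
These two kinds of elements generate $e(\beta,\alpha_j)(M\circ L(j)_z)$ over $R(\beta)[z]$. Thus the pole of
$\mathbf R_{M,L(j)}$ has order $m(M)-g$. Likewise the pole of $\mathbf R_{C,L(j)}$ has order $m(C)-g$.

Suppose that $m(M)>m(C)$. By naturality, the leading coefficient of $\mathbf R_{M,L(j)}$ factors, up to shifts, as
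\[
 M\circ L(j)\twoheadrightarrow C\circ L(j)\longrightarrow L(j)\circ C\hookrightarrow L(j)\circ M.
\]
By Lemma~\ref{lem:head} and Proposition~\ref{prop:SW}(b), $F$ does not kill it. So \eqref{eq:FR} gives
$a(FM,\sS_j)>a(FC,\sS_j)$. This is impossible, because $FM$ is a sum of two shifts of $FC$.

Hence $m(M)=m(C)\leq(\Lambda,\alpha_j)$ for every $j$, so $M$ is an $R^\Lambda$-module. Since $C$ is projective over
$R^\Lambda$, the extension splits.
\end{proof}

\begin{theorem}\label{thm:full}
The functor $F'$ is fully faithful on $\tC_{t_{\alpha'}}$, and hence on $\cC_{t_{\alpha'}}$.
\end{theorem}

\begin{proof}
By rigidity, it suffices to show that $\Hom(M,\mathbf1)\to\Hom(FM,\mathbf1)$ is bijective for all $M$. This holds for simple
$M$. By the five lemma and induction on length, it remains to prove injectivity on $\Ext^1(S,\mathbf1)$ for simple $S$.
After multiplying by $C=C_\Lambda$ with $\Lambda$ very dominant, we must split a sequence
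\[
 0\longrightarrow C\longrightarrow M\longrightarrow S\longrightarrow0
\]
in $\cC_w$, where $S$ is simple and a splitting $FM=FC\oplus FS$ is given.

Suppose that $a(FS,FP)>a(FC,FP)$ for some simple $P\in\cC_w$. Let $r\colon M\circ P\to P\circ M$ be the leading coefficient
of $\mathbf R_{M,P}$. By \eqref{eq:FR} and faithfulness, $Fr$ is the leading coefficient of
$\pm(\mathbf R_{FC,FP}\oplus\mathbf R_{FS,FP})$. So its image lies in $FP*FS$. By duality in $\tC_w$, the map $r$ corresponds
to a nonzero homogeneous map $P^\vee\circ M\circ P\to M$. The image $M'$ of this map satisfies $0\neq FM'\subset FS$.
Hence $M'\to S$ is an isomorphism, and the sequence splits. The mirror argument applies if $a(FP,FS)>a(FP,FC)$ for some $P$.

Suppose that neither inequality occurs. We have $a(FS,FP)+a(FP,FS)\geq0$, and the corresponding sum for the invertible object
$FC$ is zero. So both inequalities are equalities for every simple $P$. Then $[FS]$ and $[FC]$ commute with each $[FP]$ up to the
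same power of $q$. By Theorem~\ref{thm:kernel}, $[FS][FC]^{-1}$ is central in $\cK_{\alpha'}$, so it is a scalar. Thus $S$ is a
shift of $C$, and Lemma~\ref{lem:self} applies.
\end{proof}

\section{The monoidal equivalence}

\begin{theorem}\label{thm:main}
Let $(w,v)$ be $\alpha$-admissible. Choose a strictly dominant $\alpha'\geq\alpha$ with $\Inv(w)\subset\Inv(t_{\alpha'})$,
for example a large multiple of the sum of the positive roots. Then the exact $b$-monoidal functor $F_\alpha$ of
\eqref{eq:F} is fully faithful on $\cC_{w,v}$. It takes the simple modules of $\cC_{w,v}$ to simple objects and the frozen
modules to invertible objects. It induces an equivalence
\[
 \tC_{w,v}\xrightarrow{\ \sim\ }\KP_\alpha.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:kernel}, $F_\alpha C_\Lambda$ is a simple object whose class is a monomial, so it is invertible. Hence
$F_\alpha$ extends to an exact $b$-monoidal functor on $\tC_{w,v}$. For a nonzero object of this right rigid category,
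evaluation is a surjection onto the unit. So the functor kills no object, and it preserves simple objects.

We have $\cC_{w,v}\subset\cC_{t_{\alpha'}}$. The first and last functors in \eqref{eq:F} are therefore fully faithful on the
objects in question, by Theorem~\ref{thm:full} and Proposition~\ref{prop:Pi}. The middle one is a Serre quotient, which is fully
faithful on objects none of whose composition factors it kills. Thus $F_\alpha$ is fully faithful on $\cC_{w,v}$. Morphism spaces in
$\tC_{w,v}$ are colimits of morphism spaces in $\cC_{w,v}$ under convolution with frozen modules. So the extension is fully
faithful as well. Its essential image $\mathcal I$ is closed under sums, shifts, subquotients, convolution, and right duals.

We next show that $\mathcal I$ contains every simple object. By (H3) there is a graded homomorphism
$\pi\colon A_w\to\C(q)\otimes K_0(\tC_{w,v})$. Its target is a domain, so $\ker\pi=I_w(u)$ for some $u$. This kernel contains no
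$\Delta(w\Lambda,v\Lambda)$. Hence $\mathbf u_{v\Lambda}\in U^-\mathbf u_{u\Lambda}$ for all $\Lambda$, and
\[
 \ker\pi=I_w(u)\subset I_w(v)\subset\ker\varphi_\alpha.
\]
For $x\in A_w$, some $x[C_\Lambda]$ is congruent modulo $\ker\pi$ to a linear combination of classes from $\cC_{w,v}$.
By Theorem~\ref{thm:kernel}, $\cK_\alpha$ is therefore spanned by the classes of the simple objects
$F_\alpha M*(F_\alpha C_\Lambda)^{-1}$ with $M\in\cC_{w,v}$ simple. So these are all the simple objects, up to shift.

Finally, write $\sE_{i,\ell}=F_\alpha M*\mathsf C^{-1}$ with $\mathsf C=F_\alpha C_\Lambda$. Then $(\sE_{i,\ell})_z/z^k$ is a quotient of
\[
 F_\alpha(M_z/z^k)*\bigl((\mathsf C^{-1})_z/z^k\bigr).
\]
The second factor is inverse to $\mathsf C_z/z^k$ over the Frobenius algebra $\C[z]/z^k$. It is thus a shift of the right dual of
$\mathsf C_z/z^k=F_\alpha((C_\Lambda)_z/z^k)$. Hence $\mathcal I$ contains every $(\sE_{i,\ell})_z/z^k$. It also contains the simple
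object $\sZ^{-1}$. Theorem~\ref{thm:generation} gives $\mathcal I=\KP_\alpha$.
\end{proof}

The theorem concerns the abelian hearts. We do not compare higher extensions in $\tC_{w,v}$ with those in the ambient category of
coherent complexes, and we do not claim that the equivalence is independent of $\alpha'$.

\section*{Declaration of generative AI use}
This article was written by an AI system and has not been independently checked.

\end{document}
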